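\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
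\newcommand{\Sph}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\gE}{g_{\mathrm{Euc}}}
\newcommand{\dsec}{\delta_{\mathrm{sec}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title[Curvature sign change on closed manifolds]
{Curvature Sign Change on Closed Manifolds: Flexibility in Dimension Three and Splitting in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider closed Riemannian manifolds on which all sectional curvatures at any one point have the same sign, and we impose no pinching.

We prove that every closed orientable three-manifold carries a real-analytic metric whose sectional curvature is strictly positive inside one handlebody of a Heegaard splitting and strictly negative inside the other. This answers a question of Gao, Liu and Zhang, who ruled out a change of sign under pointwise pinching and asked whether any closed or complete example exists without it.

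In dimension $n\ge4$ the situation is rigid. If a closed real-analytic manifold has nonnegative or nonpositive sectional curvature at each point, and both signs occur, then its universal cover is the Riemannian product of a three-manifold and $\R^{n-3}$. For smooth metrics with nowhere dense flat set whose sign changes along a smooth hypersurface, the same splitting holds on an open set. In both classes, closed manifolds that are strictly positively curved, strictly negatively curved or flat at each point can therefore change sign exactly in dimensions two and three.
\end{abstract}

\maketitle

\section{Introduction and main results}

By Schur's theorem, a sectional curvature that depends only on the point is constant once the dimension is at least three. One may ask the same about its sign. If the sign of the sectional curvature depends only on the point, can it be positive in one place and negative in another? Gao, Liu and Zhang \cite{GLZ} proved that it cannot when the curvature is pointwise pinched by a locally uniform constant. They also gave an incomplete sign-changing metric on a slab, and left open whether a closed or complete manifold can change sign when the pinching hypothesis is dropped.

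We show that the answer depends on the dimension. In dimension three sign change occurs on every closed orientable manifold. In higher dimensions, for real-analytic metrics on closed manifolds, it occurs only through a three-dimensional factor.

Ambient manifolds are connected, and metrics are smooth unless more is stated.

\subsection{Two pointwise sign conditions}

\begin{definition}
A metric is \emph{pointwise semidefinite} if at each point the sectional curvatures are all nonnegative or all nonpositive. Following \cite{GLZ}, it satisfies the \emph{sectional sign trichotomy} if at each point they are all positive, all negative, or all zero. In either case we put
\[
\cP=\{\Scal>0\},\qquad \cN=\{\Scal<0\},\qquad \cZ=\{\Scal=0\}=\{\Rm=0\},
\]
and we call $\cF=\overline{\cP}\cap\overline{\cN}$ the \emph{interface}. The metric \emph{changes sign} if $\cP$ and $\cN$ are both nonempty. Off $\cZ$, the pinching ratio is $\dsec=\min\abs K/\max\abs K$, the extrema being taken over the $2$-planes at a point.
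\end{definition}

\subsection{Three-dimensional results}

\begin{theorem}[Sign change on every orientable three-manifold]\label{thm:three}
Every closed orientable three-manifold $M$ has a real-analytic metric and a Heegaard splitting $M=H_+\cup_\Sigma H_-$ such that:
\begin{enumerate}[label=(\roman*)]
\item all sectional curvatures are positive in the interior of $H_+$;
\item all sectional curvatures are negative in the interior of $H_-$;
\item $\Rm=0$ along the analytic surface $\Sigma$, and $\dsec\asymp\dist(\cdot,\Sigma)^2$.
\end{enumerate}
\end{theorem}

Lifting from $\T^3$ gives a complete, triply periodic example on $\R^3$. By \cite{GLZ}, the pinching ratio has to degenerate in any such example.

\subsection{Higher-dimensional results}

The next theorem requires neither pinching nor strict inequalities.

\begin{theorem}[Sign change forces splitting]\label{thm:split}
Let $(M^n,g)$ be closed, $n\ge4$, and suppose that $g$ is pointwise semidefinite and changes sign.
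\begin{enumerate}[label=(\alph*)]
\item If $g$ is real-analytic, then the universal cover of $M$ is isometric to a product $X^3\times\R^{n-3}$.
\item If $\cZ$ is nowhere dense and $\cF$ is a smooth embedded hypersurface, then a nonempty open subset of $M$ is isometric to the product of a three-manifold and a ball in $\R^{n-3}$.
\end{enumerate}
\end{theorem}

Part (a) allows the interface to have singularities.

\begin{corollary}[Sign rigidity without pinching]\label{cor:rigid}
Let $(M^n,g)$ be closed, $n\ge4$.
\begin{enumerate}[label=(\roman*)]
\item If $g$ satisfies the sectional sign trichotomy, and either $g$ is real-analytic or $\cZ$ is a smooth embedded hypersurface, then $g$ does not change sign.
\item Let $g$ be real-analytic and pointwise semidefinite. If $\pi_1(M)$ is finite, or $\chi(M)\ne0$, or $\Ric$ is nondegenerate at one point, then $K\ge0$ everywhere or $K\le0$ everywhere.
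\end{enumerate}
\end{corollary}

For $n\ge4$ we do not settle the case of smooth metrics with an arbitrary flat set, nor the complete noncompact case; see Section~\ref{sec:status}.

\subsection{Earlier work and method}

Theorem~\ref{thm:split} has a classical extrinsic model. Consider a complete Euclidean hypersurface whose second fundamental form is semidefinite at each point. By theorems of Sacksteder \cite{Sacksteder} and Hartman and Nirenberg \cite{HN}, that form can change sign only if the hypersurface is a cylinder over a plane curve. In our setting three-manifolds take the place of plane curves.

Pointwise semidefinite metrics on closed orientable three-manifolds can be obtained by rounding the cubical cone metrics of Cooper and Thurston \cite{CT}. They have planes of zero curvature at every point. The difficulty in Theorem~\ref{thm:three} is strictness, because the whole curvature tensor must vanish on a separating set and small perturbations destroy this. We first solve the linearized problem on the flat torus, where it asks for a divergence-free stress that is a tension on one side of a saddle surface and a compression on the other. We then integrate this solution while keeping the interface exactly flat. The universality of the Borromean rings, due to Hilden, Lozano and Montesinos \cite{HLM}, carries the result to other manifolds.

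For Theorem~\ref{thm:split} we show that the interface has at most two nonzero principal curvatures. This is a form of the two-convexity of flat regions found by Buyalo and by Panov and Petrunin; see \cite{PP}. Our proof of it uses the Einstein tensor as a positive divergence-free tensor, as in \cite{GLZ}. A recurrence argument, similar to the one of Florit and Ziller for manifolds of conullity two \cite{FZ}, shows that a curved interface contains a cylinder. The remaining step is to propagate the flat factor off the interface, which we do with bounded convex or concave functions.

\section{Flat interfaces}\label{sec:interfaces}

\subsection{Conventions}

The numerator of the sectional curvature is $\Rm(X,Y,Y,X)=\inner{R(X,Y)Y}{X}$. We write
\[
G=G(g)=\tfrac12\Scal\,g-\Ric
\]
for the negative of the Einstein tensor. It is divergence-free, and we regard it as contravariant when metrics are being compared. In an orthonormal basis,
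\begin{equation}\label{eq:G}
G(e_l,e_l)=\sum_{\substack{i<j\\ i,j\ne l}}K(e_i\wedge e_j).
\end{equation}
In dimension three, $G(e,e)$ is thus the curvature of the plane $e^\perp$. At a point where the sectional curvature is semidefinite,
\begin{equation}\label{eq:semi}
\abs{\Rm}\le C_n\abs{\Scal},
\qquad
\Rm(X,Y,Y,X)=0\ \Longrightarrow\ R(X,Y)Y=0.
\end{equation}

Near a hypersurface $\Sigma$ we use normal coordinates $g=\dd t^2+g_t$, and put
\[
\nu=\partial_t,\qquad A_t=\Hess t=\tfrac12\partial_tg_t,\qquad A=A_0,\qquad R_\nu=\Rm(\cdot,\nu,\nu,\cdot).
\]
The Riccati and Gauss equations read
\begin{gather}
\nabla_\nu A_t=-A_t^2-R_\nu,
\qquad\text{equivalently}\qquad
\partial_tA_t=A_t^2-R_\nu,\label{eq:Riccati}\\
\Rm(X,Y,Y,X)=\Rm^{g_t}(X,Y,Y,X)-A_t(X,X)A_t(Y,Y)+A_t(X,Y)^2,\label{eq:Gauss}
\end{gather}
where $\partial_t$ differentiates covariant coordinate components. If $\Rm=0$ along $\Sigma$, then $(g_0,A)$ satisfies the Gauss and Codazzi equations of a Euclidean hypersurface. Consequently
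\begin{equation}\label{eq:ghat}
\hat g=\dd t^2+g_0\bigl((I+tA)\,\cdot\,,(I+tA)\,\cdot\,\bigr)
\end{equation}
is flat, and $g-\hat g=O(t^3)$.

\subsection{Principal curvatures of an interface}

\begin{lemma}[At most one convex direction]\label{lem:convex}
Suppose that $\Rm=0$ along $\Sigma$, and that $K\ge0$ throughout $\{t\ge0\}$ or $K\le0$ throughout $\{t\ge0\}$. If $A$ has two negative eigenvalues at $p\in\Sigma$, then $\Rm$ vanishes on a neighborhood of $p$ in $\{t\ge0\}$.
\end{lemma}

\begin{proof}
We treat $K\ge0$; in the other case replace $\Rm$ by $-\Rm$ below. On a small ball about $p$ put $\psi=-t+t^2-\eps\dist(p,\cdot)^2$. For small $\eps>0$ the form $\Hess\psi(p)$ has three positive eigenvalues. The sets $\{t\ge0,\ \psi\ge-\delta\}$ shrink to $p$ as $\delta\downarrow0$.

Choose a basis $e_1,\dots,e_n$ of $T_pM$ in which $\Hess\psi$ is diagonal, scaled so that the diagonal entries satisfy $\mu_1=\mu_2=\mu_3=1$ and $\abs{\mu_l}\le1/n$ for $l>3$. Extend $\alpha=\sum e_i\otimes e_i$ to a positive definite tensor field with $\nabla\alpha(p)=0$. Let $T$ be the contravariant tensor formed from $\Rm$ in the same way as $G$, with each factor $g^{-1}$ replaced by $\alpha$.

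The identity \eqref{eq:G} is algebraic, so $T\ge0$ on $\{t\ge0\}$. The terms of $\diver T$ that contain $\nabla\Rm$ cancel by the second Bianchi identity, whence $\abs{\diver T}\le C\abs{\nabla\alpha}\abs{\Rm}$. For any algebraic curvature tensor at $p$ with $K\ge0$, the same construction gives
\[
\inner{T}{\Hess\psi}=\sum_{i<j}\Rm(e_i,e_j,e_j,e_i)\sum_{l\ne i,j}\mu_l\ge c\abs{\Rm}
\]
with $c>0$, because each inner sum is at least $3/n$. By continuity, $\diver(T\dd\psi)\ge\frac c2\abs{\Rm}$ near $p$ in $\{t\ge0\}$. For small $\delta$ it follows that
\[
\diver\bigl((\psi+\delta)_+^2\,T\dd\psi\bigr)\ge\frac c2(\psi+\delta)_+^2\abs{\Rm}.
\]
Integrate over $\{t\ge0\}$. There is no boundary term, since $T=0$ on $\Sigma$.
\end{proof}

\subsection{Regular sign changes in dimension three}

Let $\Sigma=\{f=0\}$ be a regular level set in a closed three-manifold, with $t>0$ on the side $f>0$. Let $E$ be the vector bundle whose sections are the vector fields tangent to $\Sigma$; this is the $b$-tangent bundle of \cite{Melrose}. It equals $TM$ away from $\Sigma$, and near $\Sigma$ it has frames $(t\nu,e_1,e_2)$ with $e_1,e_2$ tangent to the level sets of $t$.

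\begin{definition}
A symmetric contravariant $2$-tensor $T$ is \emph{adapted} to $\Sigma$ if $T/f$ extends to a smooth section of $\operatorname{Sym}^2E$. It is \emph{regular} if this section is positive definite everywhere. A metric $g$ \emph{changes sign regularly} across $\Sigma$ if $G(g)$ is regular.
\end{definition}

Write $T=a\,\nu\otimes\nu+\nu\otimes b+b\otimes\nu+c$ with $b$ and $c$ tangential. Then $T$ is adapted exactly when $a=O(t^3)$, $b=O(t^2)$ and $c=O(t)$. Along $\Sigma$ the section $T/f$ is a positive multiple of
\[
\mathcal M(T)=\lim_{t\to0}\begin{pmatrix}a/t^3&b^T/t^2\\ b/t^2&c/t\end{pmatrix}.
\]
We will use three consequences. Whether $G(g)$ is adapted depends only on the $4$-jet of $g$ along $\Sigma$. Among adapted pairs $(T,\Sigma)$, regularity is open in the $C^\infty$ topology. Finally, if $g$ changes sign regularly, then all sectional curvatures have the sign of $f$, and $\dsec\asymp f^2$ because the eigenvalues of $G$ are comparable to $f^3,f,f$.

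For a symmetric tensor $q$ on a Euclidean plane, let $q^*=(\tr q)I-q$ be its cofactor.

\begin{lemma}[Collar construction]\label{lem:collar}
Let $\hat g$ be flat near $\Sigma$, let $q$ be a symmetric tensor on $\Sigma$ with $\inner Aq=0$, and let $\Lambda\in\R$. In the normal coordinates of $\hat g$ put
\begin{equation}\label{eq:k}
k=-\zeta(t)\left(\frac{t^3}3q^*+\frac{\Lambda t^4}6A^*\right),
\end{equation}
where $\zeta$ is a cutoff equal to $1$ near $0$. Then $G(\hat g+\eps k)$ is adapted for small $\eps$, and its matrix $\mathcal M$ is $\eps$ times
\begin{equation}\label{eq:M}
\begin{pmatrix}
\frac16\diver\diver q+\frac\Lambda3\abs A^2+\beta&-\frac12(\diver q)^T\\[2pt]
-\frac12\diver q&q
\end{pmatrix}.
\end{equation}
Here $\beta$ is independent of $\eps$ and $\Lambda$, and vanishes wherever $A$ does.
\end{lemma}

\begin{proof}
Since $k=O(t^3)$, the curvature vanishes on $\Sigma$. Decompose $G$ into $a,b,c$ as above. By \eqref{eq:G}, $c=R_\nu^*$. Equation \eqref{eq:Riccati} then gives, in a frame parallel along the normal geodesics,
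\[
c=\eps tq+\eps t^2(\Lambda A+L)+O(t^3),
\qquad
A_t=A-tA^2+O(t^2),
\]
where $L$ is bilinear in $A$ and $q$. The tangential and normal parts of $\diver G=0$ are
\begin{align*}
\nabla_\nu b+(\tr A_t)b+A_tb+\diver_{g_t}c&=0,\\
\partial_ta+(\tr A_t)a+\diver_{g_t}b-\inner{A_t}{c}&=0.
\end{align*}
The first yields $b=-\frac\eps2t^2\diver q+O(t^3)$. In the second, the term of order $t$ in $\inner{A_t}c$ vanishes by hypothesis. Hence
\[
a=\frac{\eps t^3}3\Bigl(\tfrac12\diver\diver q+\Lambda\abs A^2+\inner AL-\inner{A^2}q\Bigr)+O(t^4).
\qedhere
\]
\end{proof}

\section{A triply periodic example}\label{sec:torus}

Let $\T^3=\R^3/(2\pi\Z)^3$. Let $W$ be the group generated by the lattice translations, the permutations of the coordinates, and their sign changes. It acts on $\T^3$ through a finite group, and in this section ``invariant'' means $W$-invariant. Put
\[
c_i=\cos x_i,\qquad f=c_1+c_2+c_3,\qquad\psi=c_1^2+c_2^2+c_3^2,\qquad\Sigma=\{f=0\}.
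\]
The group $W$ is generated by the reflections in the four faces of the tetrahedron $\Delta=\{0\le x_1\le x_2\le x_3\le\pi\}$. In the coordinates $c_i$, the set $\Delta$ is again a tetrahedron and $f$ is linear. Thus $\Sigma\cap\Delta$ is a quadrilateral separating the edge $\{x_1=x_2=0\}$, where $f\ge1$, from the opposite edge $\{x_2=x_3=\pi\}$, where $f\le-1$.

\subsection{The saddle surface}

The critical values of $f$ are $\pm1$ and $\pm3$. On $\Sigma$, with $\{i,j,l\}=\{1,2,3\}$,
\[
\abs{\nabla f}^4\det A=\sum_i(1-c_i^2)c_jc_l=c_1c_2+c_2c_3+c_3c_1=-\tfrac12\psi.
\]
So $A$ is indefinite except on the orbit of $o=(\frac\pi2,\frac\pi2,\frac\pi2)$. With $u=x-o$, the surface is given near $o$ by $\sum u_i=\frac16\sum u_i^3+O(\abs u^5)$. On the plane $\sum u_i=0$ this cubic is nonzero and harmonic. Hence $A(o)=0$, and the trace-free part $A^\circ$, a section of a rank two bundle, has a transverse zero at $o$.

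We use the following standard facts \cite{Cartan,Grauert}. Analytic maps between real-analytic manifolds, and analytic sections of analytic vector bundles, are $C^\infty$-dense among smooth ones. A coherent analytic sheaf on a real-analytic manifold is generated by its global sections and has vanishing first cohomology (Cartan's Theorems A and B).

\begin{lemma}[Stable collar data]\label{lem:saddle}
There are an invariant tensor $q$ on $\Sigma$ with $\inner Aq=0$ and a constant $\Lambda$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $\hat g=\gE$, the matrix \eqref{eq:M} is positive definite.
\item Let $\hat g_\eps\to\gE$ in $C^\infty$ be invariant metrics that are flat on a fixed neighborhood of $\Sigma$. For small $\eps$ there are invariant surfaces $\Sigma_\eps$ and invariant tensors $q_\eps$ on them, analytic in the flat coordinates of $\hat g_\eps$, such that $\inner{A_\eps}{q_\eps}=0$ and $(\Sigma_\eps,q_\eps)\to(\Sigma,q)$ in $C^\infty$. Here $A_\eps$ is the second fundamental form of $\Sigma_\eps$ for $\hat g_\eps$.
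\end{enumerate}
\end{lemma}

\begin{proof}
(i) The stabilizer of $o$ rotates $T_o\Sigma$ through $2\pi/3$. Invariant tangent vectors at $o$ therefore vanish, and invariant symmetric forms on $T_o\Sigma$ are multiples of the metric. In particular $\tr A$ vanishes at $o$ together with its differential.

The components of $A^\circ$ in an orthonormal frame are local coordinates near $o$. Hadamard's integral formula in these coordinates gives a trace-free tensor $B$ with $\tr A=\inner{A^\circ}B$ and $B(o)=0$. Thus $I-B$ is a positive definite solution of $\inner Aq=0$ near $o$. Where $\det A<0$, the tensor $(A^2)^{-1/2}$ is such a solution. Patch these with a partition of unity and average over $W$, obtaining $\bar q$.

Put $q=e^{\mu\psi}\bar q$. At $o$ we have $\psi=0$, $\dd\psi=0$ and $\Hess\psi=2I$, so
\[
\diver q(o)=0,\qquad\diver\diver q(o)=\diver\diver\bar q(o)+2\mu\tr\bar q(o).
\]
Fix $\mu$ so that the last expression is positive. Then \eqref{eq:M} is positive definite on a fixed neighborhood of the orbit of $o$ for every $\Lambda\ge0$. On the rest of $\Sigma$, $\abs A$ is bounded below, so a large $\Lambda$ works everywhere.

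(ii) Choose invariant functions $f_\eps\to f$ and $\psi_\eps\to\psi$ near $\Sigma$ that are analytic in the flat coordinates of $\hat g_\eps$. On the rotation-invariant plane at $o$, their Hessians are multiples of the metric, with factors tending to $0$ and $2$. Hence there are $\lambda_\eps\to0$ for which the Hessian of $f_\eps+\lambda_\eps\psi_\eps$ vanishes on this plane. Let $\Sigma_\eps$ be the level set of this function through $o$.

Then $\Sigma_\eps\to\Sigma$ and $A_\eps(o)=0$. The zero of $A_\eps^\circ$ at $o$ is uniformly transverse, and $\det A_\eps<0$ outside any fixed neighborhood of the orbit of $o$ once $\eps$ is small. Repeat the construction in (i), using analytic frames and cutoffs that converge to the previous ones. This gives smooth solutions $\tilde q_\eps\to q$, each of which is locally a combination of analytic solutions with smooth coefficients.

The analytic solutions of $\inner{A_\eps}{\,\cdot\,}=0$ form a coherent sheaf, being the kernel of a morphism of analytic vector bundles. By Theorem A and compactness, finitely many global solutions generate it. So $\tilde q_\eps$ is a combination of these with smooth coefficients. Approximating the coefficients by analytic functions and averaging over $W$ gives $q_\eps$.
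\end{proof}

\subsection{Positive stresses in one phase}

The next proof uses the duality between stresses and infinitesimal motions of a bar framework; compare \cite{RW}.

\begin{lemma}[Positive self-stresses]\label{lem:stress}
For every compact subset of $P=\{f>0\}\subset\T^3$ there is a smooth invariant divergence-free tensor $T\ge0$, compactly supported in $P$, that is positive definite on that subset.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the convex cone of smooth divergence-free tensors $T\ge0$ with compact support in $P$. Let $\cO$ be the set of points at which some member of $\mathcal T$ is positive definite. This set is open and invariant, and it suffices to prove $\cO=P$.

To a straight segment from $p$ to $p'$ with unit direction $v$ we associate a \emph{bar}: the tensor $v\otimes v$ times length measure on the segment. Its divergence is $v(\delta_p-\delta_{p'})$. The tube $U_i=\{c_j+c_l>1\}\subset P$ is a union of closed geodesics parallel to the $x_i$-axis. Mollifying their bars shows that $V=U_1\cap U_2\cap U_3$ lies in $\cO$. Note that $V$ is a convex neighborhood of $0$ in $(-\frac\pi2,\frac\pi2)^3$.

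\smallskip\noindent\emph{Claim.} Let $V'\subset\cO$ be an open connected invariant neighborhood of $0$. If $x$ is an interior point of a segment in $P$ with both ends in $V'$, then $x\in\cO$.
\smallskip

Take three such segments through $x$ with independent directions. Let $T_0$ be the sum of their bars and all their $W$-images. Then $F=\diver T_0$ is an invariant vector-valued measure with finite support in $V'$. We show that $F=\diver T_1$ for some finite real combination $T_1$ of bars contained in $V'$.

A linear functional on the finitely supported vector-valued measures in $V'$ is an arbitrary map $X:V'\to\R^3$. By linear algebra, it is enough to show that $F(X)=0$ whenever $\inner{X(p)-X(p')}v=0$ for every segment in $V'$. Such an $X$ is a Killing field. Indeed, on a small ball subtract the Killing field that agrees with $X$ at the vertices of a tetrahedron; the difference at any point is orthogonal to the directions to all four vertices, hence zero. The $W$-average $\bar X$ of $X$ is a Killing field whose $1$-jet at $0$ is fixed by all sign changes of the coordinates, and so vanishes. As $V'$ is connected, $\bar X=0$. Thus $F(X)=F(\bar X)=0$.

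Now mollify $T_0-T_1$ at a small scale, with a nonnegative kernel that is positive at the origin. Add a member of $\mathcal T$ that dominates the mollification of $T_1$, whose support is a compact subset of $\cO$. The result lies in $\mathcal T$ and is positive definite at $x$. This proves the claim.

Each of the closed geodesics filling $U_i$ meets $V$ at $x_i=0$. The claim with $V'=V$ therefore gives $U=U_1\cup U_2\cup U_3\subset\cO$.

Let $x\in P\setminus U$. By symmetry assume $c_3(x)>0$, and consider the square $[0,2\pi]^2\times\{x_3\}$. Its boundary lies in $U$. With $y_i=x_i-\pi$, its part outside $P$ is
\[
\Bigl\{2\cos\frac{y_1+y_2}2\cos\frac{y_1-y_2}2\ge c_3(x)\Bigr\}.
\]
Both cosines are positive on this compact set, and it is convex because $\log\cos$ is concave. Some line through $x$ in the plane of the square misses it. The claim with $V'=U$ gives $x\in\cO$.
\end{proof}

\subsection{Keeping the interface flat}

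The linearization of $G$ at $\gE$ is
\begin{equation}\label{eq:Glin}
G'(h)^{ij}=-\tfrac12\epsilon^{ikl}\epsilon^{jmn}\partial_k\partial_mh_{ln},
\end{equation}
where $\epsilon^{ikl}$ is the permutation symbol. The following lemma is an instance of the Ehresmann--Thurston principle, that a deformation of the holonomy is realized by a deformation of the geometric structure.

\begin{lemma}[Integration of flat deformations]\label{lem:flat}
Let $h$ be an invariant symmetric tensor with $G'(h)=0$ near $\Sigma$. There are invariant metrics $\hat g_\eps=\gE+\eps h+O(\eps^2)$, with the error measured in $C^\infty$, that are flat on a fixed neighborhood of $\Sigma$.
\end{lemma}

\begin{proof}
Let $U=\{\abs f<\tau\}\subset\R^3$ with $\tau$ small, and let $\varpi:\widetilde U\to U$ be its universal cover. The orbifold $U/W=U\cap\Delta$ is the product of an interval and a quadrilateral with mirror sides. The lifts of the elements of $W$ to $\widetilde U$ therefore form the Coxeter group
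\[
\Gamma=\bigl\langle r_i\ (i\in\Z/4)\ \big|\ r_i^2,\ (r_ir_{i+1})^{m_i}\bigr\rangle.
\]
Here the faces of $\Delta$ are numbered cyclically around the quadrilateral, and $\pi/m_i$ is the angle between consecutive ones. Let $\rho:\Gamma\to W$ be the projection.

By the Saint-Venant compatibility theorem, $h=\mathcal L_X\gE$ on $\widetilde U$ for a vector field $X$. Since $h$ is invariant, $\gamma_*X-X$ is a Killing field for each $\gamma\in\Gamma$. Put $\phi_\eps=\varpi+\eps X$. Then there are curves $\rho_\eps(\gamma)$ of Euclidean isometries, starting at $\rho(\gamma)$, such that
\begin{equation}\label{eq:equiv}
\phi_\eps\circ\gamma=\rho_\eps(\gamma)\circ\phi_\eps+O(\eps^2)
\end{equation}
on compact sets. They are unique up to $O(\eps^2)$, so they satisfy the relations of $\Gamma$ up to $O(\eps^2)$. In particular we may take each $\rho_\eps(r_i)$ to be a reflection, and the angle between consecutive mirrors is then $\pi/m_i+O(\eps^2)$.

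Any three of the unit normals $n_i$ of $\Delta$ are linearly independent. Hence the map $(\Sph^2)^4\to\R^4$ with components $\inner{n_i}{n_{i+1}}$ is a submersion at this configuration: a relation among the four differentials would make a nontrivial combination of some $n_{i-1}$ and $n_{i+1}$ parallel to $n_i$. So we can move the mirrors by $O(\eps^2)$ and restore all four angles exactly. The new reflections define a homomorphism, again called $\rho_\eps$, for which \eqref{eq:equiv} still holds.

Choose $\eta\in C_c^\infty(\widetilde U)$ whose $\Gamma$-translates sum to $1$ over $\{\abs f\le\tau/2\}$. There, form the affine combination
\[
D_\eps=\sum_{\gamma\in\Gamma}(\eta\circ\gamma^{-1})\;\rho_\eps(\gamma)\circ\phi_\eps\circ\gamma^{-1}.
\]
This map is exactly $\rho_\eps$-equivariant and equals $\phi_\eps+O(\eps^2)$. Thus $D_\eps^*\gE=\gE+\eps h+O(\eps^2)$ descends to an invariant flat metric near $\Sigma$. Patch it to $\gE+\eps h$ with an invariant cutoff.
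\end{proof}

\subsection{The metric on the torus}

\begin{theorem}[Periodic sign change]\label{thm:torus}
There is an invariant metric on $\T^3$ that changes sign regularly across an invariant surface arbitrarily $C^\infty$-close to $\Sigma$. A neighborhood of this surface has an invariant analytic structure in which the metric and the surface are analytic.
\end{theorem}

\begin{proof}
Take $q,\Lambda$ from Lemma~\ref{lem:saddle}, and let $k$ be the tensor \eqref{eq:k} for $\gE$. Differentiating Lemma~\ref{lem:collar} in $\eps$ shows that $G'(k)$ is adapted, with matrix \eqref{eq:M}. So $G'(k)/f$ is a positive definite section of $\operatorname{Sym}^2E$ on $\{\abs f\le\tau\}$ for some $\tau>0$.

Let $T_+$ be given by Lemma~\ref{lem:stress} for the compact set $\{f\ge\tau\}$. Translation by $(\pi,\pi,\pi)$ normalizes $W$ and reverses the sign of $f$. Let $T_-$ be the translate of $T_+$, and put $T=C(T_+-T_-)$. This tensor is invariant and divergence-free, has mean zero, vanishes near $\Sigma$, and satisfies $fT\ge0$. For large $C$, the tensor $T+G'(k)$ is regular.

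We solve $G'(h)=T$ by Fourier series. For $\xi\ne0$, the coefficient $\widehat T(\xi)$ is a tensor on the plane $\xi^\perp$, because $\diver T=0$. By \eqref{eq:Glin}, the choice $\widehat h(\xi)=2\abs\xi^{-2}\widehat T(\xi)^*$ and $\widehat h(0)=0$ gives a smooth invariant solution.

Let $\hat g_\eps$ be given by Lemma~\ref{lem:flat}, and $\Sigma_\eps,q_\eps$ by Lemma~\ref{lem:saddle}(ii). Let $k_\eps$ be the corresponding tensor \eqref{eq:k}, with the same $\Lambda$ and $\zeta$, so that $k_\eps\to k$. Put
\[
g_\eps=\hat g_\eps+\eps k_\eps.
\]
By Lemma~\ref{lem:collar}, $G(g_\eps)$ is adapted to $\Sigma_\eps$. Moreover
\[
\eps^{-1}G(g_\eps)\longrightarrow G'(h+k)=T+G'(k)\qquad\text{in }C^\infty.
\]
Since regularity is open among adapted pairs, $G(g_\eps)$ is regular for small $\eps>0$. Near $\Sigma_\eps$, the metric $g_\eps$ is analytic in the flat coordinates of $\hat g_\eps$.
\end{proof}

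\section{Closed three-manifolds}\label{sec:three}

\subsection{Analytic approximation}

\begin{lemma}\label{lem:analytic}
Let $g$ be a metric on a closed three-manifold $M$ that changes sign regularly across $\Sigma$. Suppose that $g$ and $\Sigma$ are analytic for some analytic structure on a neighborhood of $\Sigma$. Then $M$ carries a real-analytic metric that changes sign regularly across $\Sigma$.
\end{lemma}

\begin{proof}
Give $M$ any compatible analytic structure, and approximate the inclusion of the neighborhood by an analytic map. On a smaller neighborhood this map is the restriction of a diffeomorphism of $M$. After pulling back the structure of $M$, we may thus assume that the two structures agree near $\Sigma$.

Let $\mathcal I$ be the ideal sheaf of $\Sigma$, and $\mathcal E$ the sheaf of analytic symmetric $2$-tensors. By Cartan's Theorem B, some global section $g_1$ of $\mathcal E$ has the same $4$-jet as $g$ along $\Sigma$. The sheaf $\mathcal I^5\mathcal E$ is locally free, and $g-g_1$ is a smooth section of the associated vector bundle. Approximate it by an analytic section $g_2$. Then $g_1+g_2$ is analytic, is $C^\infty$-close to $g$, and has the same $4$-jet along $\Sigma$. It therefore changes sign regularly.
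\end{proof}

\subsection{Proof of the three-dimensional theorem}

We need two topological facts.
\begin{enumerate}[label=(B\arabic*)]
\item Every closed orientable three-manifold is a finite cover of $\Sph^3$ branched over the Borromean rings \cite{HLM}.
\item Let $\Gamma_a$ be the group generated by the half-turns about the lines $(s,0,a)$, $(a,s,0)$ and $(0,a,s)$, $s\in\R$. Then $\R^3/\Gamma_a$ is $\Sph^3$. The rotation axes of $\Gamma_a$ are pairwise disjoint and project onto the Borromean rings, with cone angle $\pi$; see \cite[Section 2]{Brumfiel}.
\end{enumerate}
Parallel copies of the rings inside this Euclidean orbifold, which we use below, also appear in \cite{Brumfiel}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Lift the metric of Theorem~\ref{thm:torus} to a $W$-invariant metric $g$ on $\R^3$.

\smallskip\noindent\emph{Step 1: one copy of the rings in each phase.}
Take $a=4\pi$, so that $\Gamma_a\subset W$. Each axis of $\Gamma_a$ is parallel to a coordinate axis and has its other two coordinates in $4\pi\Z$. Hence $f\ge1$ on the axes, and the open Euclidean tubes of radius $2\pi$ about them are disjoint. The stabilizer of an axis is generated by its half-turn and a translation along it. So each tube projects onto a solid torus $(D^2/\pm1)\times\Sph^1$ about a component of the Borromean rings $L_+\subset\Sph^3$.

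Shift each of the three generating axes by $\pi$ in both transverse coordinates. The new lines stay in the tubes and satisfy $f\le-1$. Their images are parallel to the cores of the solid tori, so they form a link $L_-$ disjoint from $L_+$ and isotopic to it. Every line above $L_+$ or $L_-$ is the fixed set of a half-turn in $W$, hence a geodesic of $g$. The curvature is positive along the lines above $L_+$ and negative along those above $L_-$.

\smallskip\noindent\emph{Step 2: constant curvature near the lines.}
In polar Fermi coordinates about each line, let
\[
g'=\dd r^2+\sn^2r\,\dd\theta^2+\cs^2r\,\dd z^2,
\]
where $(\sn,\cs)=(\sin,\cos)$ above $L_+$ and $(\sinh,\cosh)$ above $L_-$. The metrics $g$ and $g'$ agree to first order along the line. Given $\delta>0$, take a logarithmic cutoff $\chi(r)\in[0,1]$, equal to $1$ near $0$ and supported in $r<\delta$, with $\abs{r\chi'}+\abs{r^2\chi''}\le\delta$. The metric $g+\chi(g'-g)$ has curvature
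\[
(1-\chi)\Rm^g+\chi\Rm^{g'}+O(\delta)
\]
on $r<\delta$. For small $\delta$ its sectional curvature has the same strict sign as before. This standard device is a case of local flexibility \cite{BH}. The modification is $\Gamma_a$-invariant, so the new metric descends to a cone metric on $\Sph^3$.

\smallskip\noindent\emph{Step 3: branching and smoothing.}
By (B1), there is a cover $M\to\Sph^3$ branched over $L_-$. Pull back the cone metric. Near each component of the preimage of $L_+\cup L_-$, it is a quotient by a screw motion of
\[
\dd r^2+\lambda^2\sn^2r\,\dd\theta^2+\cs^2r\,\dd z^2,\qquad r\le r_0,\quad\theta\in\R/2\pi\Z.
\]
Here $\lambda=1/2$ above $L_+$, and $\lambda\ge1$ is the branching index above $L_-$.

When $\lambda\ne1$ we smooth as in \cite{GT}. The tangent line to the graph of $\lambda\sn$ at $r_0$ meets the diagonal over a point of $(0,r_0)$. Hence there is a smooth function $w$ with $w'>0$, equal to $\sn$ near $0$ and to $\lambda\sn$ near $r_0$, such that for $r>0$ we have $w''<0$ above $L_+$ and $w''>0$ above $L_-$. Replace $\lambda\sn$ by $w$. The resulting metric is smooth, and its curvature operator has eigenvalues
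\[
-\frac{w''}w,\qquad-\frac{\cs''}{\cs},\qquad-\frac{w'\cs'}{w\cs}.
\]
These are positive above $L_+$ and negative above $L_-$. We obtain a metric on $M$ that changes sign regularly across a surface, again denoted $\Sigma$. Lemma~\ref{lem:analytic} makes it real-analytic.

\smallskip\noindent\emph{Step 4: the two phases are handlebodies.}
The $W$-images of $\Delta$ induce a decomposition of $M$ into tetrahedra, since $L_\pm$ lie in the $1$-skeleton. The surface $\Sigma$ meets each tetrahedron in a quadrilateral separating two opposite edges. So the closed phases $H_\pm$ are regular neighborhoods of graphs. Their components are handlebodies, and each has connected boundary. Since $M$ is connected, $H_+$ and $H_-$ are connected.
\end{proof}

\section{Higher dimensions: nullity and splitting}\label{sec:higher}

In this section $(M^n,g)$ is as in Theorem~\ref{thm:split}, and (a) and (b) refer to its two cases. In both, $\cP\cup\cN$ is dense. Hence $M=\overline\cP\cup\overline\cN$ and $\cF\ne\varnothing$.

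\subsection{The regular part of the interface}

In case (b) put $\cF_\reg=\cF$. In case (a), $\cZ$ is a compact proper analytic subset of $M$. It has finite $(n-1)$-dimensional Hausdorff measure. Outside a closed subset on which this measure vanishes, it is an analytic hypersurface $\cZ_\reg$; see \cite[Section 3.4]{Federer}. Put $\cF_\reg=\cF\cap\cZ_\reg$. Removing $\cZ\setminus\cZ_\reg$ from a small ball about a point of $\cF$ leaves a connected set that meets both $\cP$ and $\cN$. Therefore $\cF_\reg$ is dense in $\cF$.

In both cases $\cF_\reg$ is a hypersurface with $K\ge0$ on one side and $K\le0$ on the other. Applying Lemma~\ref{lem:convex} to each side, we see that $A$ has at most one negative and at most one positive eigenvalue. Thus
\[
r:=\max_{\cF_\reg}\operatorname{rank}A\le2,
\qquad
\ell:=n-1-r\ge n-3.
\]

\subsection{A curved interface contains a cylinder}

\begin{lemma}[Cylinder lemma]\label{lem:cylinder}
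If $r\ge1$, there are an $r$-dimensional Riemannian disk $D$ and an isometric immersion $\Phi:D\times\R^\ell\to M$ with image in $\cZ$. It maps a nonempty open set into $\cF_\reg$, and its second fundamental form is $A_D\oplus0$ for a nondegenerate tensor $A_D$ on $D$. In case (b), its image lies in $\cF$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of points of $\cZ_\reg$ in case (a), or of $\cF$ in case (b), near which $A$ has constant rank $r$. It has finite area and meets $\cF_\reg$. Locally $\Sigma$ has the fundamental forms of a Euclidean hypersurface. So $\cD=\ker A$ is integrable, with flat leaves that are totally geodesic in $\Sigma$ and in $M$.

Every geodesic tangent to $\cD$ stays in $\cZ$ for all time. In case (a) this follows from analyticity. In case (b), the universal cover of each component of $\cF$ immerses in $\R^n$ as a complete hypersurface. The leaves of minimal relative nullity of such a hypersurface are complete \cite{Ferus}, so the geodesic even stays in $\Sigma$.

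For $X\in\cD$ define $C_X:\cD^\perp\to\cD^\perp$ by $C_Xv=(\nabla_vX)^\perp$, complements being taken in $T\Sigma$. Let $\cS$ be the unit sphere bundle of $\cD$, with its natural finite measure $\mu$, and let $\varphi_s$ be the geodesic flow of $M$. The curvature vanishes along all geodesics issuing from $\cS$. Their Jacobi fields are therefore affine in parallel frames, and parallel transport along them commutes with covariant differentiation in the initial data. So the following formulas are the same as in Euclidean space.

A tangent vector to $\cS$ at $X$ is a pair $(v,\dot X)$ with $\dot X=C_Xv^\perp+w$ and $w\in\cD\cap X^\perp$. The flow sends it to $(v+s\dot X,\dot X)$. Where $\det(I+sC_X)\ne0$, the footpoints of $\varphi_s$ thus locally fill a hypersurface contained in $\cZ$. Its normal is the parallel transport of $\nu$, its nullity space is the parallel transport of $\cD$, and its shape operator on the complement is
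\begin{equation}\label{eq:As}
A(I+sC_X)^{-1}.
\end{equation}
The flow maps $\cS$ locally to the unit nullity bundle of this hypersurface, with Jacobian $\abs{\det(I+sC_X)}$. Almost all of the hypersurface lies in $\Sigma$, and $\varphi_s$ is injective. Consequently
\[
\int_{\cS}\abs{\det(I+sC_X)}\dd\mu\le\mu(\cS)<\infty
\qquad\text{for all }s.
\]
The determinant is a polynomial in $s$. By Fatou's lemma and continuity it is identically $1$. As $r\le2$, this means $C_X^2=0$.

It follows that $\varphi_1$ is an almost everywhere defined measure-preserving map of $\cS$. By Poincar\'e recurrence, for almost every $X$ the norm of \eqref{eq:As} stays bounded along a sequence $s\to\infty$. But \eqref{eq:As} equals $A-sAC_X$, and $A$ is invertible on $\cD^\perp$. Hence $C_X\equiv0$.

So $\cD$ is parallel, and near a point of $\Sigma\cap\cF_\reg$ the hypersurface is a product of a disk $D$ and a ball in $\R^\ell$. Let $X_1,\dots,X_\ell$ be an orthonormal frame of $\cD$ parallel along $D$; it is parallel in $M$ as well. Put $\Phi(p,z)=\exp_p(\sum z_iX_i)$. By the Jacobi field description, $\dd\Phi$ and the shape operator are obtained from their values at $z=0$ by parallel transport. This gives the stated properties.
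\end{proof}

Shrink $D$ to a relatively compact disk, and pull back $g$ by the normal exponential map of $\Phi$. Since $M$ is compact and the fundamental forms of $\Phi$ are independent of $z$, we obtain a metric
\begin{equation}\label{eq:tube}
g=\dd t^2+g_t\qquad\text{on }D\times\R^\ell\times(-t_0,t_0)
\end{equation}
whose coefficients have bounded derivatives of every order, uniformly in $z\in\R^\ell$. We next exclude that other sheets of the interface cross or approach the cylinder.

\begin{lemma}[Uniform collar]\label{lem:uniform}
After shrinking $D$ and $t_0$, the metric \eqref{eq:tube} has $K\ge0$ throughout one side of $\{t=0\}$ and $K\le0$ throughout the other.
\end{lemma}

\begin{proof}
In case (b) this follows from compactness of $\cF$. In case (a), let $t^m$ be the highest power of $t$ dividing $\Scal$. The exponent is odd, because the sign changes across an open part of $\{t=0\}$. By \eqref{eq:semi}, $\Rm=t^m\mathcal R$ for an analytic tensor $\mathcal R$. Put $Q=\mathcal R(\cdot,\nu,\nu,\cdot)|_{t=0}$ and $w=\tr Q$. Comparison with \eqref{eq:ghat} by means of \eqref{eq:Riccati} gives
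\begin{equation}\label{eq:expansions}
\begin{aligned}
A_t&=\hat A_t-\frac{t^{m+1}}{m+1}Q+O(t^{m+2}),\\
g_t&=\hat g_t-\frac{2t^{m+2}}{(m+1)(m+2)}Q+O(t^{m+3}).
\end{aligned}
\end{equation}
By \eqref{eq:Gauss}, the tangential sectional curvatures are $O(t^{m+1})$. Hence
\begin{equation}\label{eq:scal}
\Scal=2t^mw+O(t^{m+1})
\end{equation}
uniformly in $z$, and $w\not\equiv0$.

Work near a point where $w\ne0$. There $w\mathcal R$ has nonnegative sectional curvature for both signs of $t$. Let $X$ be a constant vector field on $\R^\ell$, and $Y$ a tangential field independent of $t$ and $z$. The field $X$ is parallel for $\hat g_t$ and lies in the kernel of $\hat A_t$. So \eqref{eq:Gauss} and \eqref{eq:expansions} give
\[
\mathcal R(X,Y,Y,X)=\frac t{m+1}Q(X,X)A(Y,Y)+O(t^2).
\]
The left side does not change sign, and $A\ne0$. Thus $Q(X,X)=0$, and then $Q(X,\cdot)=0$ by semidefiniteness.

The function $\mathcal R(X,\nu,\nu,X)$ vanishes at $t=0$ without changing sign, so it is $O(t^2)$. By \eqref{eq:expansions}, $A_t(X,\cdot)=O(t^{m+2})$, and then \eqref{eq:Riccati} gives $A_t(X,X)=O(t^{m+3})$. The extrinsic terms of \eqref{eq:Gauss} are therefore $O(t^{m+3})$. Linearizing the intrinsic term and using $Q(X,\cdot)=0$, we find
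\[
\mathcal R(X,Y,Y,X)=\frac{t^2}{(m+1)(m+2)}\,\partial_X^2Q(Y,Y)+O(t^3).
\]
Taking the trace in $Y$ yields $w\,\partial_X^2w\ge0$.

This inequality is trivial where $w=0$. So $w^2$ is convex in $z$. It is also bounded, hence independent of $z$. Shrink $D$ so that $\abs w$ is bounded below, and apply \eqref{eq:scal}.
\end{proof}

\subsection{Propagating the flat factor}

\begin{proposition}[Splitting next to a curved interface]\label{prop:curved}
If $r\ge1$, a nonempty open subset of $M$ carries a parallel distribution of rank $\ell$ with flat leaves.
\end{proposition}

\begin{proof}
We work with the metric \eqref{eq:tube}.

\smallskip\noindent\emph{Step 1: a flat extension.}
The flat metric \eqref{eq:ghat} identifies a neighborhood of one fiber $\{p_0\}\times\R^\ell$ with $V\times\R^\ell$. Here $V\subset\R^{r+1}$ is a ball about $p_0=0$, the disk $D$ is a hypersurface in $V$, and $t$ is the signed distance from $D$. Reversing $t$ if necessary, choose a unit vector $e\in T_0D$ with $A(e,e)<0$.

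Let $g^+$ equal $g$ on $\{t\ge0\}$ and $\hat g$ on $\{t\le0\}$. As $g-\hat g=O(t^3)$, this metric is $C^{2,1}$ and its geodesic flow is $C^{1,1}$, with bounds uniform in $z$. By Lemma~\ref{lem:uniform}, it has $K\ge0$ everywhere or $K\le0$ everywhere. From now on we use $g^+$.

\smallskip\noindent\emph{Step 2: distance functions from hyperplanes.}
For small $a>0$, the Euclidean Hessian of $t$ is negative on $\{\abs x\le2a\}$ in all directions near $e$. Hence $t(ue)<0$ for $0<\abs u\le a$. Also $t(-uv)<0$ for $0<u\le a$, whenever $v$ is a unit vector near $e$ with $\inner v{\nu(0)}\ge0$.

For such $v$, and for $\xi\perp v$ with $\abs\xi<b$, let $E_v(\xi,z,u)$, $0\le u\le2a$, be the geodesic leaving $(-av+\xi,z)$ with velocity $v$. For small $b$ this is the normal exponential map of a piece of hyperplane in the flat region. When $v=e$ and $\xi=0$, the geodesic stays in $\{t\le0\}$, where $g^+$ has the Euclidean $2$-jet. There $E_v$ agrees to first order with its Euclidean counterpart. By the uniform bounds, the two maps are uniformly $C^1$-close when $b$ and $\abs{v-e}$ are small. So $E_v$ is a diffeomorphism onto its image.

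Fix linearly independent vectors $v_0=e,v_1,\dots,v_r$ of this kind. The images of the $E_{v_i}$ all contain $V'\times\R^\ell$ for a small ball $V'$ about $0$. Let $y_i$ be the coordinate $u$ on the image of $E_{v_i}$. It is bounded, its gradient is uniformly $C^{1,1}$, and $\nabla y_i=v_i$ along $\{0\}\times\R^\ell$. Its Hessian $S_i$ solves the Riccati equation with initial value zero. Hence $S_i\le0$ if $K\ge0$, and $S_i\ge0$ if $K\le0$. A bounded convex or concave function on a line is constant, so we have:
\begin{equation}\label{eq:Liouville}
\begin{gathered}
\text{if a geodesic $\gamma$ stays in $V'\times\R^\ell$ for all time,}\\
\text{then $\dd y_i(\gamma')=0$ and $S_i\gamma'=0$ for $i=0,\dots,r$.}
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 3: an open family of flats.}
For $p\in D\cap V'$, the fiber $L_p=\{p\}\times\R^\ell$ is complete, flat and totally geodesic. By \eqref{eq:Liouville}, $\nabla y_0$ is a parallel normal field along it.

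Let $X$ be tangent to $L_p$ at $x$. Along the gradient line of $y_0$ from the hyperplane to $x$, let $J$ be the Jacobi field with $J'=S_0J$ and final value $X$. We claim that $J$ is parallel. If $K\le0$, then $\abs J^2$ is convex and has zero derivative at both ends, which forces $J'=0$. If $K\ge0$, then $S_0$ is nonincreasing from zero in a parallel frame. The parallel extension of $X$ then lies in $\ker S_0$ all the way, and so equals $J$. In both cases the plane spanned by $J$ and $\nabla y_0$ has zero curvature. By \eqref{eq:semi}, $R(\nabla y_0,J)J=0$.

The function $\inner{\nabla y_0}{\nabla t}$ vanishes on $L_0$, and its derivative there in the direction $e$ is $A(e,e)<0$. Hence there are open sets $D'\subset D$, arbitrarily close to $0$, such that this function is uniformly negative on $D'\times\R^\ell$. For small $u_0$, the map
\[
\Theta(p,z,u)=\exp_{(p,z)}(-u\nabla y_0),\qquad p\in D',\quad z\in\R^\ell,\quad0\le u<u_0,
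\]
is a local diffeomorphism into $\{t\ge0\}\cap(V'\times\R^\ell)$. For fixed $p$ it is smooth in $(z,u)$, since $\nabla y_0$ is parallel along $L_p$.

Let $z(s)$ be a straight line and $J=\partial_s\Theta(p,z(s),u)$. By the claim,
\[
\nabla_u\nabla_sJ=\nabla_s\nabla_uJ+R(\partial_u\Theta,J)J=0.
\]
Since $\nabla_sJ=0$ at $u=0$, it vanishes for all $u$. Thus each map $\Theta(p,\cdot,u)$ is a totally geodesic isometric immersion of all of $\R^\ell$ into $V'\times\R^\ell$.

\smallskip\noindent\emph{Step 4: the flats are parallel.}
These flats cover an open subset of $\{t>0\}$ close to the origin, on which $\dd y_0,\dots,\dd y_r$ are independent. By \eqref{eq:Liouville} and a dimension count, their tangent spaces form the distribution $\bigcap_i\ker\dd y_i$. For a section $X$ of it and any vector $Y$,
\[
\inner{\nabla_YX}{\nabla y_i}=-\inner{S_iX}Y=0.
\]
So the distribution is parallel.
\end{proof}

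\subsection{A totally geodesic interface}

\begin{proposition}[Splitting next to a totally geodesic interface]\label{prop:geodesic}
If $r=0$, a nonempty open subset of $M$ carries a parallel distribution of rank $n-2$ with flat leaves.
\end{proposition}

\begin{proof}
For $p\in\cF_\reg$, the map $\exp_p:T_p\cF\to M$ is a totally geodesic isometric immersion of $\R^{n-1}$ with image in $\cF$. This is clear in case (b). In case (a), analytic continuation shows that it is such an immersion into $\cZ$. The normal order of vanishing of $\Scal$ along it is constant off a nowhere dense set, and is odd. So the image lies in the closed set $\cF$. Taking limits, we see that every point of $\cF$ lies on a totally geodesic hypersurface contained in $\cF$.

Let $\Omega=M\setminus\overline\cN$ and $d=\dist(\cdot,\cF)$. Then $\partial\Omega\subset\cF$, and $K\ge0$ and $G\ge0$ on $\Omega$. Every shortest segment from $\Omega$ to $\cF$ ends orthogonally on one of the hypersurfaces just found. Second variation with parallel fields shows that $d$ is concave on $\Omega$, as in \cite{CG}. Hence $\Hess e^{-d}$ is a nonnegative tensor-valued measure.

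Put $\eta_\eps=\min\{1,(d/\eps-1)_+\}$. Since $\diver G=0$ and $\abs G\le Cd$,
\[
0\le\int_\Omega\eta_\eps\inner G{\Hess e^{-d}}
=-\int_\Omega G(\nabla\eta_\eps,\nabla e^{-d})
\le C\operatorname{vol}\{\eps<d<2\eps\}\longrightarrow0.
\]
Therefore $\inner G{\Hess e^{-d}}=0$ on $\Omega$.

Take normal coordinates on $\R^{n-1}\times[0,t_0)$ along the immersion through some $p\in\cF_\reg$, with $\nu$ pointing into $\Omega$ at $p$. For small $t_0$ all the metrics $g_t$ are complete. We have $d=t$ on $\mathcal U=U\times(0,t_0)$, where $U=\R^{n-1}$ in case (b) and $U$ is a small ball in case (a). Put $B=-A_t$. By \eqref{eq:Riccati}, on $\mathcal U$ the tensor $B$ is nondecreasing from zero in a parallel frame. The vanishing just proved reads $G(\nu,\nu)+\inner GB=0$, and both terms are nonnegative.

By \eqref{eq:G}, all tangential sectional curvatures vanish. Polarizing \eqref{eq:semi} and using the first Bianchi identity gives $R(X,Y)=0$ for tangential $X,Y$. The tangential part of $G$ is then $(\tr R_\nu)I-R_\nu$, so
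\[
\tr R_\nu\,\tr B=\inner{R_\nu}B.
\]
At a nonflat point of $\mathcal U$, both $R_\nu$ and $B$ are nonzero and positive semidefinite. The inequalities $\inner{R_\nu}B\le\abs{R_\nu}\abs B\le\tr R_\nu\tr B$ are thus equalities, and $B$ has rank one. By density, $\operatorname{rank}B\le1$ on $\mathcal U$.

In case (a), the identity $R(X,Y)=0$ and this rank bound extend analytically to $\R^{n-1}\times(0,t_0)$. So in both cases $(g_t,A_t)$ are the fundamental forms of a complete flat hypersurface of $\R^n$. Such a hypersurface is a cylinder over a plane curve \cite{HN}. Hence, on the part of $\mathcal U$ where $B\ne0$, the distribution $\ker B\cap\nu^\perp$ has flat leaves and is parallel along the level sets of $t$. It is also parallel along the normal geodesics, since a nondecreasing family of positive semidefinite matrices of rank one has constant kernel.
\end{proof}

\subsection{Proof of the splitting theorem}

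\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Propositions~\ref{prop:curved} and~\ref{prop:geodesic} and the local de Rham theorem, some open set splits off a flat factor of dimension at least $n-3$. This proves (b). In case (a), that open set carries $n-3$ orthonormal parallel vector fields. On a simply connected real-analytic Riemannian manifold, local Killing fields extend globally \cite{Nomizu}. The extensions to the universal cover remain parallel by analyticity, and the global de Rham theorem gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
If $\cZ$ is a smooth embedded hypersurface, then $\cF$ is a union of its components. So in (i) a change of sign would give an open product region. This region contains nonflat points and has a plane of zero curvature at each of them, contrary to the trichotomy. In (ii), a Euclidean factor in the universal cover makes $\pi_1(M)$ infinite and $\Ric$ degenerate everywhere. It also forces $\chi(M)=0$, by the Chern--Gauss--Bonnet theorem.
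\end{proof}

\section{Sharpness and the status of the smooth problem}\label{sec:status}

\subsection{Sharpness of the splitting theorem}

The product of a metric from Theorem~\ref{thm:three} with a flat $\T^{n-3}$ is analytic and pointwise semidefinite, and it changes sign. The Euclidean factor of its universal cover has dimension exactly $n-3$. So this dimension is optimal in Theorem~\ref{thm:split}.

The splitting in part (b) need not be global. Start with a finite-volume hyperbolic $n$-manifold with torus cusps. Truncate each cusp and replace its metric by $\dd t^2+w(t)^2g_{\T^{n-1}}$, where $w'<0<w''$ in the interior and all derivatives of $w$ vanish at the boundary. Fill each boundary torus with $(D^2\times\R^{n-2})/\Z^{n-2}$, where $D^2$ is rotationally symmetric, positively curved in its interior, and cylindrical to infinite order at its boundary. The resulting closed manifold satisfies the hypotheses of (b), and it has $K<0$ outside the fillings.

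\subsection{The genus of the interface}

A Heegaard surface separating strictly positive from strictly negative curvature has genus at least two. Indeed, its Gauss curvature is $\det A$, which is nonpositive by Lemma~\ref{lem:convex}. This excludes the sphere, and on a torus it forces $r\le1$. Section~\ref{sec:higher} used $n\ge4$ only to ensure $\ell\ge1$. It would therefore give an open set splitting off an interval, which is impossible.

\subsection{What remains open}

For $n\ge4$, our results do not decide whether a closed smooth manifold can satisfy the sectional sign trichotomy and change sign. They show that any example is nonanalytic, and that either its flat set has interior points or its interface fails to be a smooth hypersurface. The complete noncompact case is also untreated in these dimensions, since compactness enters through recurrence, the uniform collar, and the integration in Proposition~\ref{prop:geodesic}.

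In dimension three, orientability is needed for (B1), and we do not know whether every closed nonorientable manifold carries a sign-changing metric with the trichotomy. Nor do we know which Heegaard splittings of genus at least two occur in Theorem~\ref{thm:three}.

\section{Concluding perspective}

Both theorems come from the shape of the interface. The Bianchi identity allows each phase at most one convex direction along it, so at most two principal curvatures are nonzero. A surface has room for exactly these two. It can be a saddle surface of high genus, and the two phases can then fill complementary handlebodies in any closed orientable three-manifold. An interface of dimension three or more has straight directions left over. For the closed manifolds considered here, those directions produce a flat factor of the ambient metric, which is incompatible with a strict curvature sign.

\end{document}
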